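\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
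\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Splash of Viscous Gaseous Stars]{Finite-Time Splash of Viscous Gaseous Stars in a Physical Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spherically symmetric viscous gaseous stars in a physical vacuum were recently shown to have global classical solutions for data of any size. We prove that this is false without the symmetry. We treat the three-dimensional compressible Navier--Stokes--Poisson equations with viscosities proportional to $\rho^\delta$, for all $\delta\in[0,1)$, all adiabatic exponents $\gamma>1$, and all admissible ratios of the two viscosities. For every initial star, including the Lane--Emden stars, there are smooth compactly supported velocities for which the solution remains classical until the vacuum boundary touches itself in finite time. If $\gamma+2\delta>2$, which covers the range of the symmetric theorem, these velocities are dense in the energy space. The proof rests on an existence theorem for hypersonic flows that holds through deformations of order one and resolves the nonlinear viscous layer at the vacuum boundary.
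\end{abstract}

\maketitle

\section{Introduction}

A viscous star surrounded by vacuum is modeled by the three-dimensional compressible Navier--Stokes--Poisson equations (\textbf{CNSP}), posed as a vacuum free boundary problem (\textbf{VFBP}):
\begin{equation}\label{vfbp}
\begin{cases}
\rho_t+\dive(\rho u)=0&\text{in }\Omega(t),\\
(\rho u)_t+\dive(\rho u\otimes u)+\nabla P+\rho\nabla\Psi=\dive\mathbb T&\text{in }\Omega(t),\\
\rho>0&\text{in }\Omega(t),\\
\rho=0,\quad \mathbb Tn=0,\quad \mathcal V=u\cdot n&\text{on }\partial\Omega(t),\\
(\rho,u)|_{t=0}=(\rho_0,u_0)&\text{in }\Omega:=\Omega(0).
\end{cases}
\end{equation}
The gas has density $\rho$ and velocity $u$. It occupies the open set $\Omega(t)\subset\RR^3$, whose boundary has outer normal $n$ and normal speed $\mathcal V$. The pressure, the gravitational potential, and the viscous stress are
\[
P=A\rho^\gamma,\qquad \Psi(t,x)=-G\int_{\Omega(t)}\frac{\rho(t,\hat x)}{|x-\hat x|}\dd\hat x,\qquad \mathbb T=\rho^\delta\,\bS(\nabla u),
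\]
where $\bS(\xi)=a_1(\xi+\xi^\top)+a_2(\operatorname{tr}\xi)I$. Our only assumptions on the constants are
\begin{equation}\label{param}
A>0,\qquad G\ge0,\qquad \gamma>1,\qquad 0\le\delta<1,\qquad a_1>0,\qquad 2a_1+3a_2\ge0 .
\end{equation}
For $\delta>0$, the condition $\mathbb Tn=0$ holds automatically for classical solutions.

The initial domain $\Omega$ is bounded, connected, and smooth. The initial density has a physical vacuum boundary: for some $\nu\in(0,1)$,
\begin{equation}\label{pv}
w:=\rho_0^{\gamma-1}\in C^{2,\nu}(\overline\Omega),\qquad w>0\ \text{ in }\Omega,\qquad w=0,\ \ \nabla w\neq0\ \text{ on }\partial\Omega .
\end{equation}
The basic examples are the Lane--Emden stars \cite{Chan}, the compactly supported radial steady states that exist for $G>0$ and $\gamma>\frac65$.

In this paper we show that, under \eqref{param}--\eqref{pv}, classical solutions of \eqref{vfbp} with general smooth data are not global in time.

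\subsection{Background of the problem}
For the Euler equations, local well-posedness in a physical vacuum is due to Coutand--Shkoller \cite{CS12} and Jang--Masmoudi \cite{JM}. For spherically symmetric viscous stars, local solutions were constructed by Jang \cite{Jang} when $\delta=0$ and by Wang--Zhang--Zhu \cite{WZZ1} when $0<\delta<1$. Luo--Xin--Zeng \cite{LXZ} proved the asymptotic stability of Lane--Emden stars under small radial perturbations, and Chen--Zhang--Zhu \cite{CZZ} obtained large global symmetric solutions for viscosities of shallow water type.

Our starting point is the recent work of Wang--Zhang--Zhu \cite{WZZ2}. They point out that global well-posedness of classical solutions with large data and a physical vacuum is open in several dimensions for $\delta\in[0,1)$, with or without gravity. They then establish it for spherically symmetric stars when
\begin{equation}\label{wzz}
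a_2=2a_1(\delta-1),\qquad \tfrac{13}{18}<\delta<1,\qquad \tfrac43<\gamma<6\delta-3 .
\end{equation}

Much less is known without symmetry. Local solutions were obtained by Gui--Wang--Wang \cite{GWW} for constant viscosities, and by Li--Wang--Xin \cite{LWX} for the two-dimensional shallow water system. For $\delta>1$ and a different class of boundary profiles, Zhang--Zhao--Zhu \cite{ZZZ} constructed global expanding solutions of small density. For constant viscosities and certain $\gamma$, solutions of the Cauchy problem can implode \cite{MRRS}. To our knowledge, no singularity was known to form in the range \eqref{wzz}.

The singularity found here is a \emph{splash}: the free boundary stays regular but touches itself. For incompressible fluids, splashes were discovered by Castro--C\'ordoba--Fefferman--Gancedo--G\'omez-Serrano \cite{CCFGG1,CCFGG2} and Coutand--Shkoller \cite{CS14,CS19}; see also Giga--Gu \cite{GG}. We borrow from these works the idea of continuing the flow through self-overlap. In the viscous constructions, however, the domain is prepared close to self-contact, so that a small deformation suffices. A round star must first undergo a deformation of order one, which is beyond the reach of a local existence theorem.

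\subsection{Lagrangian reformulation of \textbf{VFBP}}
Let $\eta(t,x)$ be the position of the particle that starts at $x\in\overline\Omega$, and put
\[
U=\eta_t,\qquad F=\nabla\eta,\qquad J=\det F .
\]
Then $\rho\circ\eta=\rho_0/J$, and \eqref{vfbp} becomes
\begin{equation}\label{lag}
\begin{cases}
\rho_0U_t=\dive\big(\rho_0^\delta\bA(F)\nabla U-A\rho_0^\gamma\bP(F)\big)+\rho_0\cG[\eta]&\text{in }\Omega,\\
\big(\rho_0^\delta\bA(F)\nabla U\big)n=0&\text{on }\partial\Omega,\\
(\eta,U)|_{t=0}=(x,u_0),
\end{cases}
\end{equation}
where
\begin{gather*}
\bA(F)\xi=J^{1-\delta}\,\bS(\xi F^{-1})F^{-\top},\qquad \bP(F)=J^{1-\gamma}F^{-\top},\\
\cG[\eta](x)=G\int_\Omega\rho_0(\hat x)\frac{\eta(\hat x)-\eta(x)}{|\eta(\hat x)-\eta(x)|^3}\dd\hat x .
\end{gather*}
Problem \eqref{lag} makes sense as long as $J>0$, even if $\eta(t)$ is not injective. Its degeneracy is described by the exponents
\[
\alpha=\frac1{\gamma-1},\qquad \sigma=\alpha\delta,\qquad j=\alpha-\sigma>0,
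\]
for which $\rho_0=w^\alpha$ and $\rho_0^\delta=w^\sigma$.

\subsection{Main Results}
\begin{Definition}\label{def}
A \emph{classical solution} of \eqref{lag} on $[0,T]$ is a pointwise solution with $J>0$ on $[0,T]\times\overline\Omega$ and
\begin{gather*}
\eta\in C([0,T];C^2(\overline\Omega)),\qquad U\in C([0,T];C^1(\overline\Omega))\cap C((0,T];C^2(\overline\Omega)),\\
U_t\in C((0,T]\times\overline\Omega).
\end{gather*}
It is a classical solution of \textbf{VFBP} \eqref{vfbp}, with $\Omega(t)=\eta(t,\Omega)$, as long as $\eta(t)$ is injective on $\overline\Omega$. It \emph{splashes} at a time $T^*\le T$ if
\begin{enumerate}
\item[(i)] $\eta(t)$ is injective on $\overline\Omega$ for $t<T^*$, and $\eta(T^*)$ is injective on $\Omega$;
\item[(ii)] two distinct points of $\partial\Omega$ have the same image under $\eta(T^*)$, and the outer normals of the two boundary sheets are opposite there.
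\end{enumerate}
\end{Definition}

\begin{Theorem}\label{main}
Assume \eqref{param}--\eqref{pv}. Let $\bar u\in C_c^\infty(\Omega;\RR^3)$, $x_0\in\partial\Omega$, $\theta>0$, and
\[
1\le p<p_c:=\frac{3\gamma-2}{\gamma-\delta}.
\]
There is $u_0\in C_c^\infty(\Omega;\RR^3)$ with
\[
u_0=\bar u\ \text{ outside }B(x_0,\theta),\qquad \int_\Omega\rho_0|u_0-\bar u|^p\dd x<\theta,
\]
such that the unique classical solution of \eqref{lag} splashes at a time $T^*\in(0,\theta)$. In particular, \textbf{VFBP} \eqref{vfbp} has no global classical solution with these data. A splash also occurs before time $\theta$ for every velocity in $C_c^\infty(\Omega;\RR^3)$ that is close enough to $u_0$ in $C^2$.
\end{Theorem}

The main step is the following existence theorem for large data. Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$, and let $d=\dist(\cdot,\partial\Omega)$.

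\begin{Theorem}\label{ballistic}
Assume \eqref{param}--\eqref{pv}. For every $M\ge1$ there are $\omega,C>0$ with the following property. Let $0<\eps\le\omega$ and $T=\eps^{2+j}$, and let $v\in C^\infty(\overline\Omega;\RR^3)$ satisfy
\begin{equation}\label{hyp}
T|\nabla v|\le M,\qquad \det(I+t\nabla v)\ge M^{-1}\ \text{ for }0\le t\le T,\qquad \eps T|\nabla^2v|\le\omega .
\end{equation}
Then, for all sufficiently small $\kappa>0$, problem \eqref{lag} with $u_0=(1-\chi(d/\kappa))v$ has a unique classical solution on $[0,T]$, and
\[
|F|+|F^{-1}|\le C,\qquad |\eta(t,x)-x-tv(x)|\le C\eps\qquad\text{on }[0,T]\times\overline\Omega .
\]
\end{Theorem}

\begin{Remark}
Theorem \ref{main} answers the large data question of \cite{WZZ2} in the negative, in three dimensions and for all $\delta\in[0,1)$, when no symmetry is imposed. One has $p_c>2$ exactly when $\gamma+2\delta>2$, and this holds throughout \eqref{wzz}. The splashing velocities are then dense in the energy space $L^2(\rho_0\dd x)$. Taking $\bar u=0$, we see that a perturbation of arbitrarily small kinetic energy makes a Lane--Emden star splash. This includes the stars with $\gamma>\frac43$, which are stable in the energy sense \cite{Rein}.
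\end{Remark}

\begin{Remark}
Like the examples in \cite{WZZ2}, our velocities vanish near $\partial\Omega$, so the singularity does not come from a mismatch between the data and the boundary condition. Since $\rho^{\gamma-1}\circ\eta=wJ^{1-\gamma}$, the physical vacuum condition holds on each boundary sheet up to and including time $T^*$.
\end{Remark}

\begin{Remark}
Every $v\in C_c^\infty$ satisfies \eqref{hyp} for small $\eps$, so Theorem \ref{ballistic} contains local existence and uniqueness for such data. If $v_1$ is any smooth field with $\det(I+t\nabla v_1)>0$ on $[0,1]\times\overline\Omega$, then $v=v_1/T$ also satisfies \eqref{hyp} for small $\eps$. Thus a fast enough star follows free streaming through any deformation that has no caustic.
\end{Remark}

\begin{Remark}
We do not decide whether the solution of \eqref{lag}, continued through self-overlap, can itself lose regularity. The exponent $p_c$ is the one for which $\int\rho_0|u_0|^p$ is invariant under the boundary scaling \eqref{scale}; we do not prove that it is optimal.
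\end{Remark}

Notation and the plan of the proof are given in \S\ref{s2}. The linear and local theories occupy \S\ref{s3} and \S\ref{s4}, and the boundary layer is analyzed in \S\ref{s5}. Theorem \ref{ballistic} is proved in \S\ref{s6} and Theorem \ref{main} in \S\ref{s7}. Appendix \ref{app} contains three auxiliary lemmas.

\section{Notations and Main Strategies}\label{s2}

\subsection{Notations}
Constants may always depend on $\Omega$, $\rho_0$, and the parameters in \eqref{param}. Further dependence is indicated as in $C(K)$. We write $x=(x',y)$ with $y=x_3$, and $\cI f(t)=\int_0^tf$. The trace-free symmetric part of a matrix $\xi$ is $\xi^\circ$. Put $\varkappa=\delta$ if $\delta>0$ and $\varkappa=\frac12$ if $\delta=0$, and fix
\begin{equation}\label{beta}
0<\beta<\min\Big\{\nu,\ \frac j2,\ \frac{\varkappa}{3+\alpha}\Big\},\qquad \beta_0=\frac\beta{2+j}.
\end{equation}
We denote by $C^\beta_*$ the H\"older class of exponent $\beta$ for the metric $|x-\hat x|+|t-\hat t|^{1/(2+j)}$.

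\subsubsection{The rescaled problem}
For small $\eps$ and $T=\eps^{2+j}$, we replace $\Omega$, $w$, and $\eta$ by
\begin{equation}\label{scale}
D_\eps=\eps^{-1}\Omega,\qquad \eps^{-1}w(\eps x),\qquad \eps^{-1}\eta(Tt,\eps x).
\end{equation}
Until the end of \S\ref{s6}, the symbols $w$, $\rho_0=w^\alpha$, $\eta$, and $U$ denote the rescaled quantities. The time interval becomes $[0,1]$, and the equation becomes
\begin{equation}\label{P}
w^\alpha U_t=\dive\big(w^\sigma(\bA(F)\nabla U-\Pi\,\bP(F))\big)+w^\sigma g[\eta],\qquad \eta=x+\cI U .
\end{equation}
Here $\Pi=AT(\eps w)^{1+j}$, and $g[\eta]$ is $T^2\eps^{-1}w^j$ times the original field $\cG$.

We also consider \eqref{P} on $\RR^3_+=\{y>0\}$, with $w=by$ and $\Pi=g=0$. The constant $b$ is one of the values of $|\nabla w|$ on $\partial\Omega$. The letter $D$ stands for either $D_\eps$ or $\RR^3_+$. In both cases $w$ is uniformly Lipschitz and comparable to $\dist(\cdot,\partial D)$.

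Given a point of $\partial D_\eps$, a rigid motion places it at the origin with $\nabla w(0)=be_3$. The map
\begin{equation}\label{chart}
\Theta(x)=(x',w(x)/b),\qquad \|\Theta-\mathrm{id}\|_{C^2(D_\eps\cap B_R)}\le C(R)\eps,
\end{equation}
then flattens the boundary and turns $w$ into $by$.

Unless called classical, solutions are weak ones. They and their gradients lie locally in $L^2(w^\sigma\dd x\dd t)$, and test functions need not vanish on $\partial D$. This encodes the boundary condition.

\subsubsection{Norms}
The viscous diffusion length at $x$ is
\[
\ell(x)=(1+w(x))^{-j/2}.
\]
Let $0<S\le1$ and $\cH=L^2(-\infty,S)$. Functions on $(0,S)\times D$ are extended by zero to $t<0$. For $E\subset\overline D$ define
\begin{align*}
\|f\|_E&=\sup\|f(\cdot,x)\|_\cH+\sup\frac{\|f(\cdot,x)-f(\cdot,\hat x)\|_\cH}{(|x-\hat x|/\ell(x))^\beta}+\sup\frac{\|f(\cdot,x)-f(\cdot-\tau,x)\|_\cH}{\tau^{\beta_0}},\\
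\|g\|^*_E&=\sup\ \ell(x)\min\{1,w(x)\}^{1-\beta}\|g(\cdot,x)\|_\cH,\\
[m]_E&=\sup|m(t,x)|+\sup\frac{|m(t,x)-m(\hat t,\hat x)|}{|t-\hat t|^{\beta/2}+(|x-\hat x|/\ell(x))^\beta}.
\end{align*}
The suprema are over $x,\hat x\in E$ with $|x-\hat x|\le\ell(x)$, over $0<\tau\le1$, and over $t,\hat t\in[0,S]$. We omit $E$ when $E=\overline D$. Since $\beta_0<\beta/2<1/2$, for $0<\Delta\le1$ we have
\begin{equation}\label{rules}
\|m\|\le C[m],\qquad \|mf\|\le C[m]\|f\|,\qquad [\cI(f1_{t>S-\Delta})]\le C\Delta^{(1-\beta)/2}\|f\| .
\end{equation}

For $\Lambda\ge1$, a subscript $\Lambda$ means that $\cH$ is replaced by $\cH_\Lambda=L^2((-\infty,S);e^{-2\Lambda t}\dd t)$. This changes the norms by a factor of at most $e^\Lambda$. The shift $f\mapsto f(\cdot-\tau)$ has norm at most $e^{-\Lambda\tau}$ on $\cH_\Lambda$, and $e^{-\Lambda t}|\cI f(t)|\le\Lambda^{-1/2}\|f\|_{\cH_\Lambda}$. Using the first fact with $\tau=1/\Lambda$, and the second for $f$ and its differences, we get
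\begin{equation}\label{absorb}
\sup_{x\in E}\|f(\cdot,x)\|_{\cH_\Lambda}\le2\Lambda^{-\beta_0}\|f\|_{E,\Lambda},\qquad \|\bb\,\cI f\|_{E,\Lambda}\le C\Lambda^{-1/2}\|\bb\|_E\|f\|_{E,\Lambda}.
\end{equation}

\subsection{Main strategies}
In the variables \eqref{scale}, pressure and gravity are small, and the initial velocity is almost affine on the scale $\ell$. An affine flow has a spatially constant strain rate. It therefore feels little viscous force where the density varies slowly, and the bulk of the star streams freely.

This fails at the vacuum boundary. The kinematic viscosity $\rho^{\delta-1}$ is infinite there and enforces $\bS(\nabla u)n=0$, which free streaming violates. A layer of thickness $\eps$ forms, in which $\nabla\eta$ differs from its ballistic value by an amount of order one. The layer is thus a nonlinear problem with large data. We show in \S\ref{s5} that it neither cavitates nor collapses; this is where the exponent $p=1/(1-\delta)$ enters.

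The bulk and the layer are matched by a Schauder estimate that is uniform in $\eps$ and in which the influence of distant regions decays geometrically. Our norms are of $L^2$ type in time, so no compatibility condition is needed and the velocity can be cut off near $\partial\Omega$ at negligible cost.

Finally, we construct a compactly supported field on a half-space whose ballistic flow overlaps itself without forming a caustic. It is modeled on the conformal map $z\mapsto z^3$. Placed at a boundary point on a scale $L\eps$, with $L$ large and fixed, it produces the splash.

\section{Uniform Estimates for the Linear Problem}\label{s3}

Call a linear map $\ba$ on $3\times3$ matrices \emph{$K$-elliptic} if $|\ba|\le K$ and there is a matrix $\mathsf Q$ with $|\mathsf Q|,|\mathsf Q^{-1}|\le K$ such that
\[
\ba\xi:\xi\ge K^{-1}|(\xi\mathsf Q)^\circ|^2\qquad\text{for all }\xi .
\]
By \eqref{param}, $\bA(F)$ is elliptic with $\mathsf Q=F^{-1}$. Since $|(\zeta\otimes e)^\circ|^2\ge\frac12|\zeta|^2|e|^2$, ellipticity implies that $\zeta\mapsto(\ba(\zeta\otimes e_3))e_3$ is invertible. We study the system
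\begin{equation}\label{L}
w^\alpha V_t=\dive\big(w^\sigma(\ba\nabla V+\bb\,\cI\nabla V+\bff)\big)+w^\sigma g,\qquad V|_{t=0}=0 .
\end{equation}
The method is Campanato's \cite{Cam}. Related weighted estimates can be found in \cite{AFV,DJ,DP}. We give the proofs because our two weights differ and coercivity is available only through Korn's inequality.

Write $Q_r=(-r^{2+j},0)\times(-r,r)^2\times(0,r)$.

\begin{Lemma}\label{const}
Let $\ba$ be constant and $K$-elliptic, and let $y^\alpha H_t=\dive(y^\sigma\ba\nabla H)$ in $Q_1$. Then $(\ba\nabla H)e_3=0$ on $\{y=0\}$, and
\[
\|\nabla H\|_{W^{1,\infty}(Q_{1/2})}\le C(K)\|\nabla H\|_{L^2(Q_1;y^\sigma)} .
\]
\end{Lemma}
\begin{proof}
Let $N_r$ be the norm of $L^2(Q_r;y^\sigma)$, and normalize $N_1(\nabla H)=1$. After mollifying in $x'$ and backward in $t$, we may assume that $H$ is smooth in these variables.

\smallskip
\textbf{1. Tangential and time derivatives.} Let $\frac12\le r<R<1$, and let $\zeta$ be a cut-off function between $Q_r$ and $Q_{(r+R)/2}$. Testing with $\zeta^2H$ and applying Lemma \ref{korn} to $\zeta H$ gives
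\begin{equation}\label{cacc}
N_r(\nabla H)\le C(R-r)^{-1}N_R(H).
\end{equation}
The same holds for every derivative of $H$ in $(t,x')$. Testing with $\zeta^2H_t$ and using \eqref{cacc} for $H_t$ gives
\[
\iint_{Q_r}y^\alpha|H_t|^2\le C(R-r)^{-1}N_R(\nabla H)N_R(H_t).
\]
Insert these two bounds into Lemma \ref{hardy}, applied to $H_t$ with $s$ a small multiple of $R-r$. The result is
\[
N_r(H_t)^2\le\tfrac12N_R(H_t)^2+C(R-r)^{-2-2j}N_R(\nabla H)^2 .
\]
Iterating along radii that increase geometrically to $R$ removes the first term on the right. By induction with \eqref{cacc}, all derivatives of $(H_t,\nabla H)$ in $(t,x')$ have bounded norm $N_{1/2}$.

\smallskip
\textbf{2. Normal derivatives.} Let $m_k(y)$ be the supremum, over the slice of $Q_{1/2}$ at height $y$, of the derivatives of $(H_t,\nabla H)$ in $(t,x')$ of order at most $k$. Step 1 and the Sobolev inequality give $\int_0^{1/2}y^\sigma m_k^2\dd y\le C(k)$. The weak formulation gives
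\begin{equation}\label{flux}
(\ba\nabla H)e_3=y^{-\sigma}\int_0^ys^\sigma\Big(s^jH_t-\sum_{i\le2}\partial_i(\ba\nabla H)e_i\Big)\dd s .
\end{equation}
We solve \eqref{flux} for $H_y$, and recover $H_t$ and $\nabla_{x'}H$ by integrating their $y$-derivatives from heights in $(\frac14,\frac12)$. This yields
\[
m_k(y)\le C(k)\Big(1+\int_y^{1/2}m_{k+1}\dd s+y^{-\sigma}\int_0^ys^\sigma m_{k+1}\dd s\Big).
\]
By the Cauchy--Schwarz inequality, $m_k\le C(k)y^{-\sigma/2}$ for all $k$. Moreover, the last display improves a bound $y^{-a}$ with $0\le a\le\sigma/2$, valid for all $k$, to $y^{-(a-1/2)_+}$. Hence every $m_k$ is bounded. Now \eqref{flux} shows that $(\ba\nabla H)e_3$ vanishes at $y=0$ and is Lipschitz in $y$. Therefore $H_{yy}$ is bounded as well.
\end{proof}

The next lemma concerns families of solutions indexed by a measure space $\mathcal Z$. Thus $V$, $\bff$, and $g$ take values in $L^2(\mathcal Z)$, and absolute values mean $L^2(\mathcal Z)$ norms. The coefficient $\ba$ may depend on $z\in\mathcal Z$ and acts separately for each $z$. The ordinary case is that of a single point.

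\begin{Lemma}\label{schauder}
For each $z$, let $\ba$ be $K$-elliptic with $C^{\beta/2,\beta}_{t,x}$ norm at most $K$. Let $c=c(x)\ge K^{-1}$ have $W^{1,\infty}$ norm at most $K$.
\begin{enumerate}
\item[{\rm(i)}] If $cV_t=\dive(\ba\nabla V+\bff)+g$ in $(-4,0)\times B_2$, then
\[
\|\nabla V\|_{C^{\beta/2,\beta}((-1,0)\times B_1)}\le C(K)\big(\|\nabla V\|_{L^2}+\sup_t\|\bff(t)\|_{C^\beta}+\|g\|_{L^\infty}\big).
\]
\item[{\rm(ii)}] If $cy^\alpha V_t=\dive(y^\sigma(\ba\nabla V+\bff))+y^\sigma g$ in $Q_2$, then
\[
\|\nabla V\|_{C_*^\beta(Q_1)}\le C(K)\big(\|\nabla V\|_{L^2(y^\sigma)}+\|\bff\|_{C_*^\beta}+\|y^{1-\beta}g\|_{L^\infty}\big).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Normalize the sums in parentheses to be $1$.

\smallskip
\textbf{1. Decay at boundary points.} In case (ii), translate a point of $\overline{Q_{3/2}}\cap\{y=0\}$ to the origin, and let a subscript $0$ denote values there. Let $\langle f\rangle_r$ be the root mean square of $|f|$ on $Q_r$ for the weight $y^\sigma$. Put
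\[
\mathcal P=\{\mathsf p:(\ba_0\mathsf p+\bff_0)e_3=0\},\qquad e(r)=\min_{\mathsf p\in\mathcal P}\langle\nabla V-\mathsf p\rangle_r ,
\]
and let $\mathsf p_r$ be the minimizer. For $\mathsf p\in\mathcal P$, the field $y^\sigma(\ba_0\mathsf p+\bff_0)$ is weakly divergence free. Hence $\tilde V=V-\mathsf p_rx$ satisfies
\begin{equation}\label{frozen}
y^\alpha\tilde V_t-\dive(y^\sigma c_0^{-1}\ba_0\nabla\tilde V)=\dive(y^\sigma\mathbf h)-y^\sigma\Sigma\nabla(c^{-1}),
\end{equation}
where $\Sigma=\ba\nabla V+\bff$ and
\[
\mathbf h=c^{-1}\Sigma-c_0^{-1}(\ba_0\nabla V+\bff_0)+\Big(y^{-\sigma}\int_0^ys^\sigma c^{-1}g\dd s\Big)\otimes e_3 .
\]
Let $W$ solve \eqref{frozen} in $Q_r$, with zero values at the initial time and on all faces except $\{y=0\}$. The energy estimate, Lemma \ref{korn}, and the Poincar\'e inequality in $x_1$ give
\[
\langle\nabla W\rangle_r\le C(\langle\mathbf h\rangle_r+r\langle\Sigma\rangle_r)\le Cr^\beta(e(r)+|\mathsf p_r|+1).
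\]
Apply Lemma \ref{const}, after rescaling, to $H=\tilde V-W$. Since $\mathsf p_r+\nabla H(0,0)\in\mathcal P$, for $\vartheta\le\frac12$ we obtain
\[
e(\vartheta r)\le C\vartheta e(r)+C(\vartheta)r^\beta(e(r)+|\mathsf p_r|+1),\qquad |\mathsf p_{\vartheta r}-\mathsf p_r|\le C(\vartheta)e(r).
\]
Choose $\vartheta$ and then $r_0$ small. With $r_k=\vartheta^kr_0$, the numbers $X_k=r_k^{-\beta}e(r_k)$ and $Y_k=1+|\mathsf p_{r_k}|$ satisfy
\[
X_{k+1}\le\tfrac12X_k+C_1Y_k,\qquad Y_{k+1}\le Y_k+C_1r_k^\beta X_k .
\]
Thus $\max\{X_k,2C_1Y_k\}$ grows by a factor of at most $1+2C_1^2r_k^\beta$ at each step, and so is bounded. Consequently $\mathsf p_{r_k}$ converges to some $\mathsf p\in\mathcal P$, and
\begin{equation}\label{decay}
|\mathsf p|\le C,\qquad\langle\nabla V-\mathsf p\rangle_r\le Cr^\beta\quad\text{for }r\le r_0 .
\end{equation}

\smallskip
\textbf{2. Proof of (i).} Repeat Step 1 on the cylinders $(t_0-r^2,t_0)\times B(x_0,r)$, without weights and with $\mathcal P$ the set of all matrices. Use the classical interior estimate in place of Lemma \ref{const}. In place of $\bff_0$, subtract $\bff(t,x_0)$, which is divergence free; this is why $\bff$ needs no regularity in time. We obtain \eqref{decay} at every interior point, and Campanato's characterization of H\"older spaces gives (i).

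\smallskip
\textbf{3. Proof of (ii).} Away from $\{y=0\}$, part (i) applies directly. Let $(t_0,x_0)\in Q_1$ have small height $y_0$, and take $\mathsf p$ from Step 1 at $(t_0,x_0',0)$. Then $V-\mathsf px$ solves the equation with $\bff$ replaced by $\ba\mathsf p+\bff-(\ba_0\mathsf p+\bff_0)$. This flux is $O(y_0^\beta)$ on $(t_0-4y_0^{2+j},t_0)\times B(x_0,y_0/2)$.

Rescale that cylinder to the one in (i), so that the weights become smooth positive coefficients. By (i) and \eqref{decay}, on $(t_0-y_0^{2+j},t_0)\times B(x_0,y_0/4)$ we have $|\nabla V-\mathsf p|\le Cy_0^\beta$, and the $C^\beta_*$ seminorm of $\nabla V$ is at most $C$. This handles pairs of points whose distance is less than a small multiple of their height. Comparing \eqref{decay} on overlapping cylinders shows that $\mathsf p$ is a $C^\beta_*$ function of the boundary point, which handles the remaining pairs.
\end{proof}

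For $E\subset\overline D$, let $E_1=\overline D\cap\bigcup_{x\in E}B(x,R_0\ell(x))$, where $R_0$ is a large fixed constant, and let $E_{n+1}=(E_n)_1$. The set $E_n$ lies within distance $R_0n$ of $E$.

\begin{Lemma}\label{linear}
Suppose that \eqref{L} holds on $(0,S)\times E_n$, where $\ba$ is $K$-elliptic and $[\ba]_{E_n}+\|\bb\|_{E_n}\le K$. Then
\begin{equation}\label{LE}
\|\nabla V\|_E\le C(K)\big(2^{-n}\|\nabla V\|_{E_n}+\|\bff\|_{E_n}+\|g\|^*_{E_n}\big),
\end{equation}
with $C(K)$ independent of $\eps$, $S$, $E$, and $n$. In particular, if $E=\overline D$ and $\|\nabla V\|<\infty$, then
\begin{equation}\label{GE}
\|\nabla V\|\le C(K)(\|\bff\|+\|g\|^*).
\end{equation}
If $\bb=0$ and $\|\bff\|+\|g\|^*<\infty$, then \eqref{L} has exactly one solution on $D$ with $\|\nabla V\|<\infty$. On $D_\eps$ it is the only weak solution.
\end{Lemma}
\begin{proof}
\textbf{1. The estimate.} Extend $\ba$ to $t<0$ by its value at $t=0$. Consider the family $V_z(t,x)=V(z+t,x)$, $t\le0$, indexed by $z\in(-\infty,S)$ with the measure $e^{-2\Lambda z}\dd z$. We regard $\bb\,\cI\nabla V$ as part of $\bff$.

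Let $x\in E$. If $w(x)$ exceeds a large constant, rescale $B(x,2\ell(x))$ to $B_2$. There the weights are uniformly Lipschitz multiples of constants, and $w^j\ell^2$ is comparable to $1$. So Lemma \ref{schauder}(i) applies. Otherwise, Lemma \ref{schauder}(ii) applies in the chart \eqref{chart} after a fixed dilation. In either case, \eqref{absorb} gives
\[
\|\nabla V\|_{E,\Lambda}\le C(K)\big(\Lambda^{-\beta_0}\|\nabla V\|_{E_1,\Lambda}+\|\bff\|_{E_1}+\|g\|^*_{E_1}\big).
\]
Fix $\Lambda$ with $C(K)\Lambda^{-\beta_0}\le\frac12$ and iterate $n$ times. This proves \eqref{LE}.

\smallskip
\textbf{2. Existence.} Use Lemma \ref{korn} with a partition of unity at a small multiple of the scale $\ell$. The localization errors are bounded by $C\int w^\sigma\ell^{-2}|V|^2$, which Lemma \ref{hardy} controls. This gives G\aa rding's inequality
\[
\int_Dw^\sigma\ba\nabla V:\nabla V\ge C^{-1}\int_Dw^\sigma|\nabla V|^2-C\int_Dw^\alpha|V|^2 .
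\]
Near $\partial D$, the term $w^\sigma g$ can be put in divergence form as in \eqref{frozen}. For data of bounded support, the Galerkin method therefore gives a unique solution of finite energy. By Lemma \ref{schauder}, its local norms are finite. This settles the case $D=D_\eps$.

On $\RR^3_+$, the local norms grow at most polynomially in $|x|$. Letting $n\to\infty$ in \eqref{LE}, with $E$ bounded, gives \eqref{GE}. General data are handled by truncation and a weak limit, and uniqueness follows from \eqref{GE}.
\end{proof}

\section{Local Existence of the Unique Classical Solution}\label{s4}

We prescribe $U(0)=\phi+\psi(0)$, where $\phi=\phi(x)$ and $\psi=\psi(t,x)$ are smooth and, for some $\omega\le1$ and all $t\in[0,1]$,
\begin{equation}\label{data}
\begin{gathered}
|\nabla\phi|\le M,\qquad \det(I+t\nabla\phi)\ge M^{-1},\\
|\nabla^2\phi|\le\omega,\qquad \|\nabla\psi\|+\|w^j\psi_t\|^*\le\omega .
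\end{gathered}
\end{equation}
The field $\psi$ will carry the cut-off near the boundary. A \emph{$K$-solution} on $[0,S]$ is a solution of \eqref{P} with these data such that
\[
\|\nabla U\|\le K,\qquad J\ge K^{-1}.
\]
By \eqref{rules}, a $K$-solution satisfies $[F]+[F^{-1}]\le C(K)$.

For any map with this last bound, Lemma \ref{grav} applies in the original variables with $r=\eps\min\ell\ge T^{1/2}/C$. Since $\ell w^j\le C\eps^{-j/2}$, it gives
\begin{equation}\label{small}
\|g[\eta]\|^*\le C(K)\,T^2\eps^{-1-j/2}\,T^{-1}\le C(K)\eps,\qquad\text{while}\qquad[\Pi]\le C\eps .
\end{equation}
To compare two flows with such bounds, we use the identity
\begin{equation}\label{diff}
\bA(F_1)\nabla U_1-\bA(F_2)\nabla U_2=\bA(F_1)\nabla(U_1-U_2)+\bb\,(F_1-F_2),\qquad\|\bb\|\le C(K).
\end{equation}
It follows from the mean value formula, once $\bA$ is modified outside a compact subset of $\{\det F>0\}$ so as to be smooth everywhere.

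\begin{Lemma}\label{extend}
For every $K$ there are $K'=K'(K,M)$, independent of $\eps$, and $\Delta=\Delta(K,M,\eps)>0$ such that a $K$-solution on $[0,S]$, $0\le S<1$, extends to a $K'$-solution on $[0,\min\{S+\Delta,1\}]$. Two such solutions with the same initial velocity coincide.
\end{Lemma}
\begin{proof}
Consider the fields $\tilde U$ on the longer interval that equal $U$ on $[0,S]$ and satisfy $\|\nabla\tilde U\|\le K'$. We identify fields that differ by a function of $t$, which is harmless because $\cG$ is translation invariant. Suppose that $K'\Delta^{(1-\beta)/2}$ is small in terms of $K$. Then \eqref{rules} shows that $\tilde F=I+\cI\nabla\tilde U$ satisfies $\det\tilde F\ge(2K)^{-1}$ and $[\tilde F]\le C(K)$.

Let $V$ solve \eqref{L} with
\[
\ba=\bA(\tilde F),\qquad\bb=0,\qquad\bff=\bA(\tilde F)\nabla(\phi+\psi)-\Pi\,\bP(\tilde F),\qquad g=g[\tilde\eta]-w^j\psi_t ,
\]
and put $\mathcal T\tilde U=\phi+\psi+V$. By Lemma \ref{linear}, $\mathcal T\tilde U=U$ on $[0,S]$, and $\|\nabla\mathcal T\tilde U\|$ is bounded by a constant depending only on $K$ and $M$. We take this constant as $K'$. By \eqref{GE}, \eqref{rules}, and Lemma \ref{grav},
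\[
\|\nabla(\mathcal T\tilde U_1-\mathcal T\tilde U_2)\|\le C(K',\eps)[\tilde F_1-\tilde F_2]\le C(K',\eps)\Delta^{(1-\beta)/2}\|\nabla(\tilde U_1-\tilde U_2)\| .
\]
So $\mathcal T$ is a contraction for small $\Delta$. The same inequality, applied on successive short intervals, gives uniqueness.
\end{proof}

\begin{Lemma}\label{regular}
Let $D=D_\eps$ and $u_0:=U(0)\in C_c^\infty(D)$. Then every $K$-solution is classical. Conversely, every classical solution is a $K$-solution for some $K$.
\end{Lemma}
\begin{proof}
For a classical solution we have $[F]<\infty$, so Lemma \ref{linear}, applied to $U-u_0$, gives the converse. In the rest of the proof, constants may depend on $\eps$ and on the solution. Let $\cR$ be the class of functions that are continuous on $(0,S]\times\overline D$, and also continuous in $x\in\overline D$ with values in $L^2(0,S)$.

\smallskip
\textbf{1. H\"older continuity of $\nabla U$.} Let $u_1$ be the value of $U_t$ that \eqref{P} prescribes at $t=0$. Its viscous part has compact support, its pressure part is a multiple of $\nabla w$, and its gravitational part is the field of a $C^\beta$ density. Hence $u_1\in C^{1,\beta}(\overline D)$. The function $V=U-u_0-tu_1$ solves \eqref{L} with $\ba=\bA(F)$, $\bb=0$, and
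\[
\bff=(\bA(F)-\bA(I))\nabla u_0+t\bA(F)\nabla u_1-\Pi(\bP(F)-I),\qquad g=g[\eta]-g[\mathrm{id}].
\]
The extension of $\bff$ by zero is in $C^\beta_*$, and $g$ is bounded. The ordinary case of Lemma \ref{schauder} gives $\nabla U\in C^\beta_*([0,S]\times\overline D)$.

\smallskip
\textbf{2. Difference quotients.} Write $f^\tau=\tau^{-1}(f-f(\cdot-\tau))$. Then $V^\tau$ solves \eqref{L} with flux $\bff^\tau+\ba^\tau\nabla V(\cdot-\tau)$ and source $g^\tau$. By Step 1, $\bff^\tau$ and $\ba^\tau$ are averages of time shifts of functions in $C^\beta_*([0,S]\times\overline D)$, extended by zero. By Lemma \ref{grav}, $g^\tau$ is bounded. So \eqref{GE} bounds $\|\nabla V^\tau\|$ uniformly in $\tau$. Lemma \ref{schauder}, used on small cylinders, then bounds $\nabla V^\tau$ in $C^\beta_*$ away from $t=0$. Thus $\nabla U_t\in\cR$. Since $\int\rho_0U_t=0$, also $U_t\in\cR$.

Next, let $X\in C^{1,\beta}(\overline D)$ be a vector field tangent to $\partial D$ with $\dive(\rho_0X)=0$, and let $\Upsilon_s$ be its flow. Relabeling the particles by $\Upsilon_s$ preserves the measure $\rho_0\dd x$. Hence $\eta\circ\Upsilon_s$ satisfies the same momentum equation as $\eta$, with gravitational field $\cG[\eta]\circ\Upsilon_s$. Put
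\[
V_s=s^{-1}\big((U-u_0)\circ\Upsilon_s-(U-u_0)\big).
\]
The difference $s^{-1}(\nabla(\eta\circ\Upsilon_s)-F)-\cI\nabla V_s$ is bounded in the norm $[\,\cdot\,]$. By \eqref{diff} and Lemma \ref{grav}, $V_s$ solves \eqref{L} with uniformly bounded data. So $\|\nabla V_s\|$, and therefore $[\cI\nabla V_s]$, is bounded. Since $\bb\in C^\beta_*$ by Step 1, we conclude as before that $\nabla(X\cdot\nabla U)\in\cR$.

The fields $X=\rho_0^{-1}\operatorname{curl}\vartheta$ with $\vartheta\in C_c^\infty(D)$ span all directions in the interior. The fields $\nabla w\times e_k$ span the tangent planes of the level sets of $w$ near $\partial D$. It remains to treat the second normal derivative near $\partial D$.

\smallskip
\textbf{3. Normal derivatives.} Work in the chart \eqref{chart}, and write the equation as $cy^\alpha U_t=\dive(y^\sigma\Sigma)+y^\sigma g$. By Step 2,
\[
\Sigma e_3=y^{-\sigma}\int_0^ys^\sigma\mathsf r\dd s\qquad\text{with}\quad\mathsf r=cy^jU_t-g-\sum_{i\le2}\partial_i\Sigma e_i\in\cR .
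\]
Hence $\Sigma e_3=0$ at $y=0$, and $\partial_y(\Sigma e_3)\in\cR$. By ellipticity, $\partial_t\eta_y=U_y$ is a $C^1$ function of $(x,\eta_y,\nabla_{x'}\eta,\nabla_{x'}U,\Sigma e_3)$. This is an ordinary differential equation in $t$ for $\eta_y$. Its last three arguments are bounded and have $y$-derivatives in $\cR$. Differentiating with respect to the parameter $y$ shows that $\eta_{yy}$ is continuous up to $t=0$ and that $U_{yy}\in\cR$.
\end{proof}

\section{Uniform Estimates for the Boundary Layer}\label{s5}

In this section $D=\RR^3_+$, so that $\rho_0=(by)^\alpha$.

\begin{Proposition}\label{layer}
Let $\mathsf B$ be a matrix with $|\mathsf B|\le M$ and $\det(I+t\mathsf B)\ge M^{-1}$ for $t\in[0,1]$. Then the half-space problem with $\phi=\mathsf Bx$ and $\psi=0$ has a $K_1$-solution on $[0,1]$, where $K_1$ depends only on $M$.
\end{Proposition}

The iteration in Lemma \ref{extend} preserves the form
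\[
\eta=F^0(t)x+Y(t,y),\qquad F^0=I+t\mathsf B,
\]
by uniqueness for the linear problem. It therefore suffices to bound a $K$-solution of this form on $[0,S]$ independently of $K$ and $S$. Below, $C$ may depend on $M$ but not on $K$ or $S$.

\subsection{The reduced system}
Put
\[
\mathsf L=\mathsf B(F^0)^{-1},\qquad\bn=(F^0)^{-\top}e_3,\qquad h=1+\bn\cdot Y_y,\qquad Z=Y_t-\mathsf LY .
\]
Then $F=(I+Y_y\otimes\bn)F^0$, $\mathsf L_t=-\mathsf L^2$, and $\bn_t=-\mathsf L^\top\bn$. With $J^0=\det F^0$, it follows that
\begin{gather*}
J=J^0h,\qquad F^{-\top}e_3=h^{-1}\bn,\qquad\nabla UF^{-1}=\mathsf L+h^{-1}Z_y\otimes\bn,\\
Y_{tt}=Z_t+\mathsf LZ,\qquad h_t=\bn\cdot Z_y .
\end{gather*}
The momentum equation becomes
\begin{equation}\label{Z}
\rho_0(Z_t+\mathsf LZ)=\partial_y\Big(\rho_0^\delta(J^0)^{1-\delta}h^{-\delta}\big(\bS(\mathsf L)\bn+h^{-1}\mathsf DZ_y\big)\Big),
\end{equation}
where $\mathsf D=a_1|\bn|^2I+(a_1+a_2)\bn\otimes\bn$. This matrix is positive definite because $2a_1+a_2>0$.

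Let $z=(z_1,z_2,z_3)$ be the components of $Z$ in a smoothly moving orthonormal frame whose third vector is $\bn/|\bn|$. In this frame $\mathsf D$ is diagonal. With $\mu=\rho_0^\delta h^{-\delta}$, we obtain
\begin{equation}\label{z}
\rho_0\big(\partial_tz_i+(\Gamma z)_i\big)=\partial_y\big(\mu(s_i+d_ih^{-1}\partial_yz_i)\big),\qquad h_t=|\bn|\,\partial_yz_3 ,
\end{equation}
with $z(0)=0$, $h(0)=1$, and zero flux at $y=0$. The coefficients $\Gamma$, $s_i$, $d_i$, and $|\bn|$ depend only on $t$. They are bounded in $C^1$ by $C$, and $d_i,|\bn|\ge C^{-1}$.

The normal viscous stress is an exact time derivative. This structure goes back to the one-dimensional theory \cite{KS,MV} and underlies the effective velocity of \cite{BD,WZZ2}. Let
\[
\varphi=\delta^{-1}(h^{-\delta}-1)\quad\text{if }\delta>0,\qquad\varphi=-\log h\quad\text{if }\delta=0 .
\]
Then $\varphi_t=-h^{-1-\delta}h_t$. Integrating the third equation of \eqref{z} over $(0,y)$ gives
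\[
\rho_0^\delta\Big(\frac{d_3}{|\bn|}\varphi_t-\delta s_3\varphi-s_3\Big)=-\partial_t\int_0^y\rho_0z_3-\int_0^y\rho_0(\Gamma z)_3 .
\]
Solving this linear equation in $t$, we find
\begin{equation}\label{rep}
\rho_0^\delta(\varphi-\varphi_0(t))=\int_0^y\rho_0\,\cK z,\qquad|\cK z|\le C(|z|+\cI|z|).
\end{equation}
Here $\cK$ is a linear operator acting in $t$ only, and $\varphi_0$ is the solution for $z=0$. It satisfies
\[
|\varphi_0|\le C,\qquad1+\delta\varphi_0=\exp\big(\delta\,\cI(|\bn|s_3/d_3)\big)\ge C^{-1}.
\]

\subsection{\texorpdfstring{$L^p$}{Lp}-estimates for the relative velocity}
\begin{Lemma}\label{Lp}
If $\delta>0$, then $\int_0^\infty\rho_0|z|^{1/(1-\delta)}\dd y\le C$ on $[0,S]$. If $\delta=0$, then $|\log h|\le C$ and $\int_0^\infty\rho_0e^y|z|^2\dd y\le C$ on $[0,S]$.
\end{Lemma}
\begin{proof}
\textbf{1. Removal of the singular force.} The force $s_i\mu_y/\rho_0$ in \eqref{z} is singular at $y=0$. We absorb it into the unknown by setting
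\[
\Xi=-\int_y^\infty\chi h,\qquad\tilde z_i=z_i+\frac{s_i}{d_i}\,\Xi .
\]
By \eqref{z}, $\Xi_t=|\bn|(\chi z_3+\int_y^\infty\chi'z_3)$ and
\begin{equation}\label{zt}
\begin{gathered}
\partial_t\tilde z_i-\rho_0^{-1}\partial_y(d_i\mu h^{-1}\partial_y\tilde z_i)=R_i,\\
R_i=-(\Gamma z)_i+\partial_t\Big(\frac{s_i}{d_i}\Xi\Big)+\frac{s_i}{\rho_0}\partial_y((1-\chi)\mu).
\end{gathered}
\end{equation}
By \eqref{rep}, $\mu=(1+\delta\varphi_0)\rho_0^\delta+\delta\int_0^y\rho_0\cK z$ is an affine function of $z$. Writing $\mathsf v=|\tilde z|+|\Xi|$ and $\bar{\mathsf v}=\mathsf v+\cI\mathsf v$, we therefore have
\begin{equation}\label{R}
|R|+|\Xi_t|\le C\Big(q+\bar{\mathsf v}+1_{y\le2}\int_0^2\rho_0\bar{\mathsf v}\dd y\Big),\qquad q=1_{y\le2}+\delta y^{-1-j}1_{y\ge1}.
\end{equation}
The diffusion coefficient in \eqref{zt} is not yet controlled, but it has a good sign, and \eqref{R} is linear.

\smallskip
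\textbf{2. A weighted estimate.} Let $1<p<\infty$. Let $\zeta(y)>0$ be a weight that equals $1$ on $[0,2]$, decays exponentially at infinity, and satisfies $|\zeta'|\le k\zeta$. We claim that
\begin{equation}\label{weighted}
\sup_t\int\rho_0\zeta|z|^p\le C\exp\big(C(p)k^2\|h^{-1}\|_\infty^{1+\delta}\big)\Big(1+\int\rho_0\zeta q^p\Big),
\end{equation}
where the first constant $C$ is uniform for bounded $p$, also as $p\to1$.

For $N>1$, let $\vartheta_N(s)=\min\{N,\max\{s,N^{-1}\}\}$, and define the convex function
\[
\mathsf b(s)=\int_0^{|s|}r\,\vartheta_N(r)^{p-2}\dd r .
\]
It has a bounded second derivative and tends to $|s|^p/p$ as $N\to\infty$. Uniformly in $N$,
\[
s\mathsf b'(s)\le\max\{p,2\}\mathsf b(s),\qquad|\mathsf b'(s)r|\le\mathsf b(r)+s\mathsf b'(s),\qquad(\mathsf b')^2\le C(p)\,\mathsf b\,\mathsf b''.
\]
The first inequality also shows that $\mathsf b(2s)\le2^{\max\{p,2\}}\mathsf b(s)$. Let
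\[
\mathcal E(t)=\int\rho_0\zeta\Big(\mathsf b(\Xi)+\sum_i\mathsf b(\tilde z_i)\Big)\dd y .
\]
For a $K$-solution, $\|z_y(\cdot,y)\|_\cH$ is bounded in $y$. So $\zeta\mathsf b'(\tilde z_i)$ is an admissible test function in \eqref{zt}. The diffusion term contributes
\[
-\int d_i\mu h^{-1}\big(\zeta\mathsf b''|\partial_y\tilde z_i|^2+\zeta'\mathsf b'\partial_y\tilde z_i\big)\le C(p)k^2\|h^{-1}\|^{1+\delta}_\infty\mathcal E,
\]
because $\rho_0^\delta\le C\rho_0$ where $\zeta'\ne0$. By \eqref{R} and Jensen's inequality, the other terms in $\mathcal E'$ are at most $C(\int\rho_0\zeta\mathsf b(q)+\mathcal E+\cI\mathcal E)$. Since $\mathcal E(0)\le C$, Gr\"onwall's inequality and the limit $N\to\infty$ give \eqref{weighted}.

\smallskip
\textbf{3. Conclusion.} Take $\zeta=e^{-k(y-2)_+}$ and let $k\to0$. The dependence on $h$ disappears, and we get
\[
\sup_t\int\rho_0|z|^p\le C\Big(1+\int\rho_0q^p\Big).
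\]
If $\delta>0$ and $p=1/(1-\delta)$, then $pj=\alpha$. Hence $\rho_0q^p=O(y^{-p})$ at infinity, and the right side is finite.

If $\delta=0$, then $q$ is supported in $[0,2]$. Letting $p\to1$ gives $\int\rho_0|z|\le C$, so $|\log h|\le C$ by \eqref{rep}. Now apply \eqref{weighted} with $p=2$, $k=1$, and $\zeta=\exp\min\{(y-2)_+,y_*-y\}$, and let $y_*\to\infty$.
\end{proof}

\subsection{Uniform upper and lower bounds of the Jacobian}
\begin{Lemma}\label{jac}
We have $C^{-1}\le h\le C$ and $[h]\le C$.
\end{Lemma}
\begin{proof}
We use the following consequence of \eqref{z}, valid for $\zeta\in C_c^\infty(0,\infty)$:
\begin{equation}\label{mean}
\Big|\frac{\mathrm d}{\mathrm dt}\int\zeta h\dd y\Big|\le C\int|\zeta'||z|\dd y .
\end{equation}

\textbf{1. Regularity in $y$.} We claim that $\varphi$ is H\"older continuous in $y$ on $[0,\infty)$, with exponent $\varkappa$ and constant $C$. If $\delta=0$, then $\varphi_y=\rho_0\cK z$ is bounded in $L^2(0,\infty)$ by Lemma \ref{Lp}, which proves the claim.

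If $\delta>0$, Lemma \ref{Lp} and H\"older's inequality give
\[
\Big|\int_{\hat y}^y\rho_0\cK z\Big|\le C\rho_0^\delta(y)(y-\hat y)^\delta\qquad\text{for }0\le\hat y<y .
\]
By \eqref{rep}, it follows that $|\varphi-\varphi_0|\le Cy^\delta$, and then that
\[
|\varphi(y)-\varphi(\hat y)|\le C(y-\hat y)^\delta+C\hat y^\delta\big(1-(\hat y/y)^\sigma\big)\le C(y-\hat y)^\delta .
\]

\textbf{2. No collapse and no cavitation.} By Lemma \ref{Lp}, we may assume $\delta>0$. Since $\rho_0\to\infty$ as $y\to\infty$, Lemma \ref{Lp} and \eqref{mean} give $y_1\le C$ with the following property: for $y\ge y_1$, a smooth average of $h(t)$ over $(y,y+1)$ is at least $\frac12$. So $h\ge\frac12$ at some point of each such interval. Step 1 then gives $h^{-\delta}\le C$ everywhere.

For the upper bound, note that $h^{-\delta}\ge1+\delta\varphi_0-Cy^\delta$. Hence $h\le C$ for $y\le y_0$, where $y_0\ge C^{-1}$. For $y\ge y_0$, \eqref{mean} gives $\int_y^{y+1}h\le C$. On the other hand, Step 1 implies
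\[
h^{-1}(\hat y)\le\big(h^{-\delta}(y)+C|\hat y-y|^\delta\big)^{1/\delta}\le C\big(h^{-1}(y)+|\hat y-y|\big).
\]
Taking reciprocals and integrating in $\hat y$, we get $\log(1+h(y))\le C\int_y^{y+1}h\le C$.

\smallskip
\textbf{3. Regularity in $t$.} By Steps 1--2, $h$ is H\"older continuous in $y$ with exponent $\varkappa$. Compare $h(t,y)$ with a smooth average over $(y+r,y+2r)$, where $r\le1$. By \eqref{mean} and Lemma \ref{Lp},
\[
|h(t,y)-h(\hat t,y)|\le Cr^\varkappa+C|t-\hat t|\,r^{-2-\alpha}.
\]
Choose $r=|t-\hat t|^{1/(3+\alpha)}$. By \eqref{beta} and $\ell\le1$, we obtain $[h]\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{layer}]
Let $\mathbf d=(J^0)^{1-\delta}h^{-1-\delta}\mathsf D$. By \eqref{Z}, $V=Y_t$ solves \eqref{L} with $g=0$ and
\[
\ba\xi=\mathbf d\xi,\qquad\bb\xi=-\mathbf d\mathsf L\xi,\qquad\bff=(J^0)^{1-\delta}h^{-\delta}\,\bS(\mathsf L)\bn\otimes e_3 .
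\]
By Lemma \ref{jac}, $\ba$ is $C$-elliptic and $[\ba]+\|\bb\|+\|\bff\|\le C$. So \eqref{GE} gives $\|\nabla U\|\le C$, and $J=J^0h\ge C^{-1}$. These bounds do not depend on $K$ or $S$. Repeated use of Lemma \ref{extend} now reaches $t=1$.
\end{proof}

\section{Existence through Large Deformations}\label{s6}

We return to $D=D_\eps$.

\begin{Lemma}\label{improve}
There is $K_*=K_*(M)$ with the following property. For every $K$ there is $\omega>0$ such that, if $\eps\le\omega$ and \eqref{data} holds, then every $K$-solution on $[0,S]$, $S\le1$, is a $K_*$-solution.
\end{Lemma}
\begin{proof}
The parameters $n$ and $R$ below are large, and will be chosen in Step 3.

\smallskip
\textbf{1. The bulk.} Let $F^0=I+t\nabla\phi$ and $V=U-\phi-\psi$. By \eqref{diff}, $V$ solves \eqref{L} with $\ba=\bA(F)$ and
\begin{align*}
\bff&=\bA(F)\nabla\psi+\bb\,\cI\nabla\psi-\Pi\,\bP(F),\\
g&=w^{-\sigma}\dive\big(w^\sigma\bA(F^0)\nabla\phi\big)-w^j\psi_t+g[\eta].
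\end{align*}
The first term of $g$ is bounded by $C(M)(\omega+w^{-1})$. Take $E=\{w\ge R\}$ with $R\ge Cn$, so that $E_n\subset\{w\ge R/2\}$. Then \eqref{LE} and \eqref{small} give
\begin{equation}\label{bulk}
\|\nabla U-\nabla\phi\|_{\{w\ge R\}}\le C(K,M)(2^{-n}+R^{-1}+\omega).
\end{equation}

\textbf{2. The layer.} Fix a point of $\partial D_\eps$ and use the chart \eqref{chart} there. Let a tilde denote composition with $\Theta^{-1}$, and put $\tilde F=\nabla\tilde\eta$ and $c=\det\nabla\Theta^{-1}$. With $w=by$, the equation reads
\[
cw^\alpha\tilde U_t=\dive\big(w^\sigma(c^\delta\bA(\tilde F)\nabla\tilde U-c^\gamma\Pi\,\bP(\tilde F))\big)+cw^\sigma\tilde g .
\]
Let $E$ be a half-ball of radius $CR$ centered at the origin. On $E_n$ we have $\|c-1\|_{C^1}\le C(R,n)\eps$. Dividing by $c$ and using \eqref{small}, we see that $\tilde U$ solves the half-space equation on $E_n$, up to a flux and a source of norm $C(K,R,n)\eps$.

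Let $(\bar U,\bar F)$ be the solution of Proposition \ref{layer} with $\mathsf B=\nabla\phi(0)$. Put
\[
V=(\tilde U-\tilde\phi-\tilde\psi)-(\bar U-\mathsf Bx).
\]
Then $V(0)=0$. By \eqref{data} and \eqref{chart},
\[
\|\nabla\tilde U-\nabla\bar U-\nabla V\|_{E_n}+[\tilde F-\bar F-\cI\nabla V]_{E_n}\le C(M,R,n)\omega .
\]
By \eqref{diff}, $V$ solves \eqref{L} on $E_n$ with data of norm $C(K,M,R,n)\omega$. If $\omega$ is small in terms of $R$ and $n$, then the coefficients and $\|\nabla V\|_{E_n}$ are controlled by $C(K,M)$. Hence \eqref{LE} gives
\begin{equation}\label{near}
\|\nabla\tilde U-\nabla\bar U\|_E\le C(K,M)2^{-n}+C(K,M,R,n)\omega .
\end{equation}

\textbf{3. Choice of parameters.} Choose $n$, then $R$, and then $\omega$, so that the right sides of \eqref{bulk} and \eqref{near} are less than a small number depending only on $M$. Every set $\overline D\cap B(x,1)$ lies in $\{w\ge R\}$ or in one of the sets $\Theta^{-1}(E)$. So $\|\nabla U\|\le C(M+K_1)$. Moreover, $F$ is uniformly close to $F^0$ in the first case, and to $\bar F\circ\Theta$ in the second. This gives a lower bound for $J$ that depends only on $M$.
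\end{proof}

\begin{Proposition}\label{scaled}
For every $M$ there is $\omega>0$ with the following property. Suppose that $\eps\le\omega$, that \eqref{data} holds, and that $\psi=0$ at distance at least $1$ from $\partial D_\eps$. Then there is a $K_*$-solution on $[0,1]$, and $|\eta-x-t\phi|\le C(M)$.
\end{Proposition}
\begin{proof}
Let $K'=K'(K_*,M)$ be given by Lemma \ref{extend}, and take $\omega$ from Lemma \ref{improve} with $K=K'$. Start from $S=0$ and apply the two lemmas alternately. Each round extends the $K_*$-solution by the same time $\Delta$, so we reach $t=1$.

Let $\zeta$ be a standard bump of integral $1$, supported in a unit ball at distance at least $1$ from $\partial D_\eps$. Testing \eqref{P} with $w^{-\alpha}\zeta$ bounds $\frac{\mathrm d}{\mathrm dt}\int\zeta U$ in $L^2(0,1)$ by $C(M)$, because $w^{-j}\le C\ell$ on this ball. Hence $|\int\zeta(\eta-x-t\phi)|\le C(M)$. Every point of $\overline{D_\eps}$ is joined to such a ball by a path of bounded length in $\overline{D_\eps}$. Since $\nabla(\eta-x-t\phi)$ is bounded, the last assertion follows.
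\end{proof}

\begin{proof}[Proof of Theorem \ref{ballistic}]
Put $k=\kappa/\eps$ and
\[
\phi(x)=T\eps^{-1}v(\eps x),\qquad\psi(t,x)=-\chi\big(\dist(x,\partial D_\eps)/k\big)\,\chi(t/k^{2+j})\,\phi(x).
\]
Then $\phi+\psi(0)$ is the rescaled initial velocity, and \eqref{hyp} gives the conditions on $\phi$ in \eqref{data}.

The field $\psi$ is supported where $w\le Ck$ and $t\le2k^{2+j}$, and it varies on these scales. Thus $\|\nabla\psi(\cdot,x)\|_\cH\le Ck^{-1}k^{1+j/2}$, and each of the two seminorms costs a factor $k^{-\beta}$. Likewise $\|\psi_t(\cdot,x)\|_\cH\le Ck^{-1-j/2}$. Therefore
\[
\|\nabla\psi\|+\|w^j\psi_t\|^*\le C(\phi)\,k^{j/2-\beta},
\]
which tends to $0$ with $\kappa$ by \eqref{beta}. Proposition \ref{scaled} and Lemmas \ref{extend}--\ref{regular} now give the theorem.
\end{proof}

\section{Formation of the Splash}\label{s7}

From now on we use the original variables. The condition that $I+t\nabla v$ stay invertible is familiar from expanding Euler flows \cite{Gra}. The next lemma shows that, on a half-space, it does not prevent overlap.

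\begin{Lemma}\label{kick}
There are $\iota>0$ and a smooth vector field $\Phi$ of bounded support on $\{x_3\ge-\iota/2\}$ such that
\begin{enumerate}
\item[{\rm(i)}] $\det(I+t\nabla\Phi)>0$ for $0\le t\le1$;
\item[{\rm(ii)}] $\mathrm{id}+\Phi$ takes the same value at two distinct points $x_\pm\in\{x_3>0\}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Identify the $(x_3,x_1)$-plane with $\mathbb C$ by $z=x_3+\mathrm ix_1$. For $0\le\iota<1$, let
\[
f_\iota(z)=\int_0^z\Big(\frac{s+\iota}{s+1}\Big)^2\dd s,\qquad\operatorname{Re}z>-1 .
\]
Near $0$ we can write $f_0=\varpi^3/3$, where $\varpi$ is holomorphic with $\varpi(0)=0$ and $\varpi'(0)=1$. For small $r$, the two points $\varpi^{-1}(re^{\pm\mathrm i\pi/3})$ have positive real part and the same image under $f_0$. By Rouch\'e's theorem, we can fix $\iota>0$ so that $f=f_\iota$ also identifies two distinct points $z_\pm$ with positive real part.

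If $\operatorname{Re}z>-\iota$, then $(z+\iota)/(z+1)$ has positive real part. Hence $f'(z)\notin(-\infty,0]$. Put
\[
\Phi_0(z)=\chi(|z|/R)(f(z)-z),\qquad R>|z_\pm| .
\]
Let $0\le s\le1$. For $|z|\le R$, the planar Jacobian of $\mathrm{id}+s\Phi_0$ is $|1-s+sf'|^2>0$. At infinity, $f'-1=O(|z|^{-1})$ and $f-z=O(\log|z|)$. So, if $R$ is large, then $|\nabla\Phi_0|<1$ for $|z|\ge R$, and the Jacobian is positive there too.

Define $\Phi(x)=\chi(|x_2|)\Phi_0(z)$, regarded as a vector in the $(x_3,x_1)$-plane. The matrix $I+t\nabla\Phi$ is block triangular, and its determinant is the planar Jacobian with $s=t\chi(|x_2|)$. This proves (i). The points with $z=z_\pm$ and $x_2=0$ satisfy (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a rigid motion, $x_0=0$ and the inner normal there is $e_3$.

\smallskip
\textbf{1. The data.} Fix $M$ such that $|\nabla\Phi|\le M/2$ and $\det(I+t\nabla\Phi)\ge2/M$ for $0\le t\le1$. Let $\omega$ and $C$ be the constants of Theorem \ref{ballistic}. For a large constant $L$, put
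\[
\lambda=L\eps,\qquad T=\eps^{2+j},\qquad v(x)=\bar u(x)+\frac\lambda T\,\Phi\Big(\frac x\lambda\Big).
\]
Let $\Phi$ be supported in $B_{R_1}$, and understand the last term as zero outside $B_{R_1\lambda}$. For small $\eps$, the set $\overline\Omega\cap B_{2R_1\lambda}$ lies in $\{x_3>-\iota\lambda/2\}$, so $v$ is smooth on $\overline\Omega$. We have
\[
T\nabla v=\nabla\Phi(x/\lambda)+O(T),\qquad\eps T|\nabla^2v|\le L^{-1}\|\nabla^2\Phi\|_\infty+O(\eps T).
\]
Thus \eqref{hyp} holds with strict inequalities if $L$ is large and then $\eps$ is small. Let $u_0$ and $\eta$ be given by Theorem \ref{ballistic}, with $\kappa$ so small that the cut-off does not affect $\bar u$. Then $u_0-\bar u$ is supported in $B_{R_1\lambda}$, and
\[
\int_\Omega\rho_0|u_0-\bar u|^p\dd x\le C(L)\,\eps^{3+\alpha-p(1+j)} .
\]
The exponent is positive because $p_c=(3+\alpha)/(1+j)$. So the required bounds on $u_0$, and also $T<\theta$, hold for small $\eps$.

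\smallskip
\textbf{2. Loss of injectivity.} Let $x_*$ be the common image of $x_\pm$ under $\mathrm{id}+\Phi$. Choose disjoint closed balls $B_\pm\subset\{x_3>0\}$, centered at $x_\pm$, on which $\mathrm{id}+\Phi$ is injective. Let $r_*>0$ be the distance from $x_*$ to the image of $\partial B_+\cup\partial B_-$. For small $\eps$ we have $\lambda B_\pm\subset\Omega$, and Theorem \ref{ballistic} gives
\[
\big|\lambda^{-1}\eta(T,\lambda x)-x-\Phi(x)\big|\le\frac CL+\frac T\lambda\|\bar u\|_\infty\qquad\text{on }B_\pm .
\]
The constant $C$ does not depend on $L$. We fix $L$ so large that the right side is less than $r_*$ for all small $\eps$. By homotopy invariance of the degree, $\eta(T)$ takes the value $\lambda x_*$ in both $\lambda B_+$ and $\lambda B_-$.

\smallskip
\textbf{3. The first contact.} Injectivity of an immersion of $\overline\Omega$ is an open condition in $C^1$. Hence there is a first time $T^*\in(0,T]$ at which $\eta(T^*,x)=\eta(T^*,\hat x)$ for some distinct $x,\hat x\in\overline\Omega$.

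Suppose that $x\in\Omega$, and take a small ball $B\subset\Omega$ around $x$ that excludes $\hat x$. For $t$ near $T^*$, the set $\eta(t,B)$ contains a fixed neighborhood of $\eta(T^*,x)$, and hence contains $\eta(t,\hat x)$. This contradicts injectivity for $t<T^*$. So every such pair lies in $\partial\Omega$, and $\eta(T^*)$ is injective on $\Omega$.

The images of small neighborhoods of $x$ and $\hat x$ in $\Omega$ are therefore disjoint. They have a common boundary point, near which both boundaries are $C^2$. Their outer normals must be opposite there, so the solution splashes at $T^*$. By uniqueness, no classical solution of \eqref{vfbp} with these data exists on $[0,T^*]$.

\smallskip
\textbf{4. Stability.} Let $v'\in C_c^\infty(\Omega;\RR^3)$ be small in $C^2$. For the data $u_0+v'$, add the rescaling of $v'$ to $\phi$ and leave $\psi$ unchanged. Then \eqref{data} still holds. Proposition \ref{scaled} and Lemma \ref{regular} apply, and Steps 2--3 are unchanged.
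\end{proof}

\appendix
\section{Some Basic Lemmas}\label{app}

\begin{Lemma}\label{korn}
If $\ba$ is constant and $K$-elliptic, and $V\in C_c^\infty(\overline{\RR^3_+};\RR^3)$, then
\[
\int_{\RR^3_+}y^\sigma|\nabla V|^2\le C(K)\int_{\RR^3_+}y^\sigma\,\ba\nabla V:\nabla V .
\]
\end{Lemma}
\begin{proof}
On a bounded Lipschitz domain in $\RR^3$, the trace-free Korn inequality \cite{Dain} states that
\[
\|V\|_{H^1}\le C\big(\|V\|_{L^2}+\|(\nabla V)^\circ\|_{L^2}\big).
\]
Apply it on a half-ball to $V(kx)$ and let $k\to\infty$. This removes the term $\|V\|_{L^2}$. A linear change of variables maps half-spaces to half-spaces, so the lemma follows for $\sigma=0$. For $\sigma>0$, apply that case on each half-space $\{y>s\}$ and integrate against $\sigma s^{\sigma-1}\dd s$.
\end{proof}

\begin{Lemma}\label{hardy}
For $0<2s<a$ and any function $f$ on $(0,a)$ for which the right side is finite,
\[
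\int_0^ay^\sigma f^2\dd y\le Cs^2\int_0^ay^\sigma|f'|^2\dd y+Cs^{-j}\int_0^ay^\alpha f^2\dd y .
\]
\end{Lemma}
\begin{proof}
Apply Hardy's inequality $\int y^\sigma f^2\le C\int y^{\sigma+2}|f'|^2$ to $\chi(y/s)f$, and use $y^\sigma\le s^{-j}y^\alpha$ for $y\ge s$.
\end{proof}

The last lemma is stated in the original variables. It does not require $\eta$ to be injective.

\begin{Lemma}\label{grav}
Let $0<r\le1$. Suppose that $F=\nabla\eta$ satisfies $|F|+|F^{-1}|\le K$ on $\overline\Omega$, and that $|F(x)-F(\hat x)|\le K(|x-\hat x|/r)^\beta$ for $|x-\hat x|\le r$. Then
\[
|\cG[\eta]|\le C(K)r^{-2},\qquad|\nabla\cG[\eta]|\le C(K,r).
\]
If $\eta+sY$ satisfies the same hypotheses for $0\le s\le1$, then
\[
|\cG[\eta+Y]-\cG[\eta]|\le C(K,r)\|\nabla Y\|_\infty .
\]
\end{Lemma}
\begin{proof}
We have $\cG[\eta]=-\nabla\Psi\circ\eta$, where $\Delta\Psi=4\pi G\,\eta_\#\rho_0$ and $\eta_\#$ denotes the push-forward of densities. Cover $\overline\Omega$ by $C(K)r^{-3}$ balls of radius $r/C(K)$, so that $\eta$ is uniformly bi-Lipschitz on the part of $\overline\Omega$ in each ball. Let $\{\zeta_i\}$ be a subordinate partition of unity. Each density $\eta_\#(\zeta_i\rho_0)$ is bounded by $C(K)$ and supported in a ball of radius $C(K)r$. Its field is therefore at most $C(K)r$, and summing gives the first bound.

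Since $\rho_0$ vanishes on $\partial\Omega$ and $\beta<\alpha$, each of these densities is bounded in $C^\beta(\RR^3)$ by $C(K,r)$. The Schauder estimate for the Laplacian then bounds $\nabla^2\Psi$, which gives the second bound.

For the last bound, subtract a constant from $Y$ so that $\|Y\|_{C^1}\le C\|\nabla Y\|_\infty$. Along $\eta^s=\eta+sY$ we have
\[
\Delta\partial_s\Psi^s=-4\pi G\dive\big(\eta^s_\#(\rho_0Y)\big).
\]
The field $\eta^s_\#(\rho_0Y)$ has compact support and $C^\beta$ norm at most $C(K,r)\|Y\|_{C^1}$. Hence $\nabla\partial_s\Psi^s$ obeys the same bound. So does $\partial_s\cG[\eta^s]=-\nabla\partial_s\Psi^s\circ\eta^s-(\nabla^2\Psi^s\circ\eta^s)Y$, in the supremum norm.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFV} A. Audrito, G. Fioravanti, and S. Vita, Schauder estimates for parabolic equations with degenerate or singular weights, arXiv:2401.06038.

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \textit{Commun. Math. Phys.} \textbf{238} (2003), 211--223.

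\bibitem{Cam} S. Campanato, Equazioni paraboliche del secondo ordine e spazi $\mathcal L^{2,\theta}(\Omega,\delta)$, \textit{Ann. Mat. Pura Appl.} \textbf{73} (1966), 55--102.

\bibitem{CCFGG1} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, and J. G\'omez-Serrano, Finite time singularities for the free boundary incompressible Euler equations, \textit{Ann. of Math.} \textbf{178} (2013), 1061--1134.

\bibitem{CCFGG2} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo, and J. G\'omez-Serrano, Splash singularities for the free boundary Navier--Stokes equations, \textit{Ann. PDE} \textbf{5} (2019), Paper No. 12.

\bibitem{Chan} S. Chandrasekhar, \textsl{An Introduction to the Study of Stellar Structure}, University of Chicago Press, Chicago, 1939.

\bibitem{CZZ} G.-Q. Chen, J. Zhang, and S. Zhu, Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier--Stokes equations with large data of spherical symmetry, arXiv:2601.06620.

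\bibitem{CS12} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, \textit{Arch. Ration. Mech. Anal.} \textbf{206} (2012), 515--616.

\bibitem{CS14} D. Coutand and S. Shkoller, On the finite-time splash and splat singularities for the 3-D free-surface Euler equations, \textit{Commun. Math. Phys.} \textbf{325} (2014), 143--183.

\bibitem{CS19} D. Coutand and S. Shkoller, On the splash singularity for the free-surface of a Navier--Stokes fluid, \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{36} (2019), 475--503.

\bibitem{Dain} S. Dain, Generalized Korn's inequality and conformal Killing vectors, \textit{Calc. Var. Partial Differential Equations} \textbf{25} (2006), 535--540.

\bibitem{DJ} H. Dong and S. Jeon, Schauder type estimates for degenerate or singular parabolic systems with partially DMO coefficients, arXiv:2502.08926.

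\bibitem{DP} H. Dong and T. Phan, On parabolic and elliptic equations with singular or degenerate coefficients, arXiv:2007.04385.

\bibitem{GG} Y. Giga and Z. Gu, On existence of a collapsed bubble with surface tension in viscous incompressible fluid, arXiv:2606.31266.

\bibitem{Gra} M. Grassin, Global smooth solutions to Euler equations for a perfect gas, \textit{Indiana Univ. Math. J.} \textbf{47} (1998), 1397--1432.

\bibitem{GWW} G. Gui, C. Wang, and Y. Wang, Local well-posedness of the vacuum free boundary of 3-D compressible Navier--Stokes equations, arXiv:1905.09456.

\bibitem{Jang} J. Jang, Local well-posedness of dynamics of viscous gaseous stars, \textit{Arch. Ration. Mech. Anal.} \textbf{195} (2010), 797--863.

\bibitem{JM} J. Jang and N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, \textit{Comm. Pure Appl. Math.} \textbf{68} (2015), 61--111.

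\bibitem{KS} A. V. Kazhikhov and V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, \textit{J. Appl. Math. Mech.} \textbf{41} (1977), 273--282.

\bibitem{LWX} H.-L. Li, Y. Wang, and Z. Xin, On the vacuum free boundary problem of the viscous Saint-Venant system for shallow water in two dimensions, \textit{Math. Ann.} \textbf{391} (2025), 3555--3639.

\bibitem{LXZ} T. Luo, Z. Xin, and H. Zeng, Nonlinear asymptotic stability of the Lane--Emden solutions for the viscous gaseous star problem with degenerate density dependent viscosities, \textit{Commun. Math. Phys.} \textbf{347} (2016), 657--702.

\bibitem{MV} A. Mellet and A. Vasseur, Existence and uniqueness of global strong solutions for one-dimensional compressible Navier--Stokes equations, \textit{SIAM J. Math. Anal.} \textbf{39} (2008), 1344--1365.

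\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski, and J. Szeftel, On the implosion of a compressible fluid II: Singularity formation, \textit{Ann. of Math.} \textbf{196} (2022), 779--889.

\bibitem{Rein} G. Rein, Non-linear stability of gaseous stars, \textit{Arch. Ration. Mech. Anal.} \textbf{168} (2003), 115--130.

\bibitem{WZZ1} D. Wang, J. Zhang, and S. Zhu, On a local existence theorem for the evolution equation of viscous gaseous stars in a physical vacuum, arXiv:2606.22822.

\bibitem{WZZ2} D. Wang, J. Zhang, and S. Zhu, Global dynamics of viscous gaseous stars in a physical vacuum, arXiv preprint, July 2026.

\bibitem{ZZZ} J. Zhang, L. Zhao, and S. Zhu, Global well-posedness of classical solutions to the vacuum free boundary problem of the 3D degenerate compressible Navier--Stokes equations, arXiv:2612.18132.

\end{thebibliography}
\end{document}
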